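\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title[Distribution of arm lengths in blocks]{Arm Lengths in Blocks, Beatty Sets, and a Theta Function Identity}
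\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hemmer and Turek counted the partitions in a block for which every hook of length divisible by $e$ has arm length divisible by $d$, and found that the answer does not depend on the $e$-core. We show that their formulas are the constant terms of infinite products which give the whole distribution of the number of hooks violating this condition, both on a block and on its $e$-regular partitions.

More generally, we obtain such products for the number of $e$-divisible hooks with arm length in any Beatty set, and for a family of statistics with two real parameters. We also prove a converse: Beatty sets are the only sets of arm lengths for which the distribution is independent of the core for every $e$.

The independence comes from a theta function identity of Ruijsenaars. The same argument shows that the elliptic Nekrasov--Okounkov sum over a block does not depend on the core, and proves the modular $(q,t)$-Nekrasov--Okounkov conjecture of Walsh and Warnaar for all $e$, including the remaining case $e=2$.
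\end{abstract}

\maketitle

\section{Introduction}

The hooks of a partition with length divisible by $e$ are controlled by its $e$-quotient. Their number is the $e$-weight, and their lengths are $e$ times the hook lengths of the quotient. Any statistic built from these lengths therefore has the same distribution on all blocks of a given weight. The \emph{arm lengths} of the same hooks behave differently. They depend on how the runners of the abacus interleave, and so on the $e$-core.

Hemmer and Turek \cite{HT} recently found a condition on arm lengths which is nevertheless insensitive to the core. Following \cite{Turek}, a partition is \emph{$d$-balanced} if each of its $e$-divisible hooks has arm length divisible by $d$. When $d=2$ and $e$ is an odd prime, the $e$-regular partitions of this kind label the columns of decomposition matrices determined in \cite{HTcolumns}. It is shown in \cite{HT} that crystal reflections preserve the $d$-balanced property, and that for $d,e>1$ a block of weight $w$ contains
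\begin{equation}\label{eq:HT}
\binom{w+\fl{(e-1)/d}}{w}\qquad\text{and}\qquad\binom{w+\fl{(e-1)/d}-1}{w}
\end{equation}
$d$-balanced partitions and $d$-balanced $e$-regular partitions, respectively. That paper also treats arm lengths congruent to $-1$ modulo $d$, and shows by an example that other residue classes can give counts depending on the core.

Two questions arise. The numbers \eqref{eq:HT} grow polynomially in $w$, so they account for a very small part of a block. What can be said about the other partitions? And what distinguishes the residues $0$ and $-1$? We answer both. Crystal reflections do not suffice for this, because they can change the number of hooks with arm length divisible by $d$ (Example~\ref{ex:class}). We replace them by an identity between sums over sets of partitions.

Some other statistics on arms and legs are known to be independent of the core. Loehr and Warrington \cite{LW} found the distribution of the number of nodes whose arm length $a$ and leg length $l$ satisfy $a/(l+1)\le\sigma<(a+1)/l$, for a fixed slope $\sigma$. Vidalis \cite{Vidalis} extended this to the $e$-divisible hooks of partitions with a fixed core, refining a theorem of Buryak, Feigin and Nakajima \cite{BFN}. These statistics involve no congruence on the arm, and they turn out to be limiting cases of ours. In another direction, Walsh and Warnaar \cite[Conjecture~8.1]{WW} conjectured a $(q,t)$-Nekrasov--Okounkov formula for partitions with a fixed $e$-core. Albion Ferlinc and Wen \cite{AW} proved it for $e\ge3$ using wreath Macdonald polynomials. An elliptic version is among the open problems of \cite[Section~8]{WW}.

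\medskip
\noindent\textbf{Main results.}
For $S\subseteq\N=\{0,1,2,\dots\}$, let $\arm_S(\lambda)$ be the number of $e$-divisible hooks of $\lambda$ with arm length in $S$. We call $S$ a \emph{Beatty set} if, for some $x\in[0,1]$, its indicator function agrees on the positive integers with $\fl{x(a+1)}-\fl{xa}$ or with $\ce{x(a+1)}-\ce{xa}$. The multiples of $d$ form a Beatty set, and so does their complement. Our first main result is that for every Beatty set $S$ and every $e$-core $\gamma$,
\[
\sum_{\lambda\text{ with $e$-core }\gamma}T^{w(\lambda)}v^{\arm_S(\lambda)}
=\prod_{n\ge1}\prod_{i=0}^{e-1}\frac{1}{1-v^{|S\cap[ni,\,ni+n)|}\,T^n},
\]
where $w(\lambda)$ is the $e$-weight, and that omitting the factors with $i=0$ gives the sum over $e$-regular partitions (Theorem~\ref{thm:beatty}). Taking $S=\N\setminus d\N$ and $v=0$ gives \eqref{eq:HT}. Our second main result is the converse: if the distribution of $\arm_S$ is independent of the core for every $e$, even just in weight $2$, then $S$ is a Beatty set (Theorem~\ref{thm:converse}).

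The product formula comes from one with two real parameters (Theorem~\ref{thm:master}). This also provides a version of \eqref{eq:HT} for every residue $r$ modulo $d$: the count is independent of the core if hooks of length $ne$ are required to have arm length congruent to $rn$ (Corollary~\ref{cor:twisted}). Underlying these results is the independence of the core of a sum of theta function quotients (Theorem~\ref{thm:elliptic}). From it we also deduce the conjecture of Walsh and Warnaar for all $e$ (Corollary~\ref{cor:NO}).

\medskip
\noindent\textbf{Outline.}
Section~\ref{se:abacus} fixes notation. Section~\ref{se:classes} describes how arm lengths change when beads move between adjacent runners, and Section~\ref{se:independence} uses this to prove independence of the core. In Section~\ref{se:RoCK} we pass to RoCK blocks, as in \cite{CMT,HT}, and reduce to the case $e=1$. That case is settled in Section~\ref{se:product}. The two results on Beatty sets are proved in Section~\ref{se:beatty}.

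\section{Hooks, arm statistics and the abacus}\label{se:abacus}

Let $e$ be a positive integer; it will be useful to allow $e=1$. The node $(r,c)$ of a partition $\lambda$ has \emph{arm length} $a=\lambda_r-c$, \emph{leg length} $l=\lambda'_c-r$ and \emph{hook length} $a+l+1$. Its hook is \emph{$e$-divisible} if $e\mid a+l+1$. A partition is \emph{$e$-regular} if no part occurs $e$ or more times, and \emph{$e$-restricted} if its conjugate is $e$-regular.

We recall the abacus from \cite[Section~2.7]{JK}. The integers $\lambda_j-j$ for $j\ge1$ are the \emph{beads} of $\lambda$, and all other integers are \emph{gaps}. For $0\le i<e$, the position $ke+i$ lies on \emph{runner} $i$ at \emph{level} $k$. Hooks correspond to pairs consisting of a gap $g$ and a bead $b>g$. The hook length is $b-g$, and the arm length is the number of gaps strictly between $g$ and $b$.

The $e$-cores correspond to tuples of integers $(L_0,\dots,L_{e-1})$ with sum zero, where runner $i$ has beads exactly at the levels less than $L_i$. The partitions with this core correspond to tuples of partitions $(\lambda^{(0)},\dots,\lambda^{(e-1)})$, their \emph{$e$-quotients}, where runner $i$ has beads at the levels $L_i+\lambda^{(i)}_j-j$. The \emph{$e$-weight} $w(\lambda)=\sum_i|\lambda^{(i)}|$ equals the number of $e$-divisible hooks. We write $\cP_\gamma$ for the set of partitions with $e$-core $\gamma$, and $\cP_\gamma^{\mathrm{reg}}$ for the $e$-regular ones. The \emph{block} $\cB(\gamma,w)$ consists of the members of $\cP_\gamma$ of weight $w$.

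\begin{definition}\label{def:stat}
Let $\cH_e(\lambda)$ be the multiset containing one pair $(a,n)$ for each hook of $\lambda$ with length $ne$ and arm length $a$. For real numbers $x$ and $y$, set
\[
\st_{x,y}(\lambda)=\sum_{(a,n)\in\cH_e(\lambda)}\bigl(\fl{x(a+1)+yn}-\fl{xa+yn}\bigr).
\]
For a function $f\colon\N\to\Z$, set $\arm_f(\lambda)=\sum_{(a,n)\in\cH_e(\lambda)}f(a)$. Thus $\arm_S=\arm_f$ when $f$ is the indicator function of $S$.
\end{definition}

We will twice need to remove repeated rows or columns. This classical decomposition is used for similar purposes in \cite{WW,Vidalis}, and the case $k=1$ of the next lemma is the map $\psi$ of \cite{HT}.

\begin{lemma}\label{lem:insert}
Let $M,k\ge1$, and let $\lambda^+$ be obtained from $\lambda$ by inserting $M$ parts equal to $k$. Each old node keeps its arm length, and its leg length increases by $0$ or $M$. For each $a\in\{0,\dots,k-1\}$ there are $M$ new nodes of arm length $a$, and their leg lengths are consecutive integers. Moreover, $\lambda$ and $\lambda^+$ have the same $M$-core.
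\end{lemma}

\begin{proof}
Insert the new rows directly below the rows of length at least $k$. The leg of an old node grows by $M$ if the node lies above the new rows in one of the first $k$ columns, and is otherwise unchanged. The new nodes of arm length $a$ are $M$ consecutive nodes of column $k-a$. On the $M$-abacus, the beads of the rows below the new ones decrease by $M$, and one new bead appears on each runner. This does not change the numbers $L_i$.
\end{proof}

\begin{corollary}\label{cor:regular}
For every $f\colon\N\to\Z$ and every $e$-core $\gamma$,
\[
\sum_{\lambda\in\cP_\gamma}T^{w(\lambda)}v^{\arm_f(\lambda)}
=\prod_{k\ge1}\frac{1}{1-v^{f(0)+\dots+f(k-1)}T^k}\cdot\sum_{\lambda\in\cP^{\mathrm{reg}}_\gamma}T^{w(\lambda)}v^{\arm_f(\lambda)}.
\]
The sum on the right does not depend on $f(0)$.
\end{corollary}

\begin{proof}
Every partition arises in a unique way from an $e$-regular one by inserting groups of $e$ equal parts. By Lemma~\ref{lem:insert}, inserting $e$ parts equal to $k$ preserves the core and the arm lengths of the existing $e$-divisible hooks. It adds one $e$-divisible hook of each arm length $0,\dots,k-1$. This gives the formula. A hook of length $ne$ and arm length $0$ requires $ne$ equal parts, so an $e$-regular partition has none.
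\end{proof}

\section{Signature classes}\label{se:classes}

In this section $e>1$ and $i\in\{0,\dots,e-1\}$ are fixed. We call the pair of positions $\{ke+i-1,\,ke+i\}$ the \emph{domino} at level $k$. A domino is \emph{empty}, \emph{mixed} or \emph{full} if it contains $0$, $1$ or $2$ beads, respectively. The mixed dominoes are those that contribute to the $i$-signature.

\begin{definition}\label{def:class}
Let the mixed dominoes of $\lambda$ have levels $k_1<\dots<k_m$. For $I\subseteq\{1,\dots,m\}$, let $\lambda_I$ be obtained from $\lambda$ by putting the bead of the $r$th mixed domino in its right-hand position $k_re+i$ if $r\in I$, and in its left-hand position otherwise. The set of all $\lambda_I$ is the \emph{$i$-class} of $\lambda$. The partitions $\lambda_I$ with $|I|=k$ form its $k$th \emph{layer}. We let $c_r$ be the number of gaps less than $k_re+i-1$; this does not depend on $I$.
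\end{definition}

The next lemma describes all $e$-divisible hooks of all members of a class at once.

\begin{lemma}\label{lem:class}
There is a multiset $\cH_0$, independent of $I$, such that $\cH_e(\lambda_I)$ consists of $\cH_0$ together with the following pairs, indexed by $r<s$:
\[
(c_s-c_r,\ k_s-k_r)\quad\text{if } r\notin I,\ s\in I;
\qquad
(c_s-c_r-1,\ k_s-k_r)\quad\text{if } r\in I,\ s\notin I.
\]
\end{lemma}

\begin{proof}
The two ends of an $e$-divisible hook either both lie outside the dominoes, or lie on the same side of two different dominoes. The number of gaps in each domino is independent of $I$. Hence the hooks with no end in a mixed domino, and their arm lengths, are independent of $I$.

Next consider hooks with exactly one end in a mixed domino. A mixed domino and a full domino of greater level support exactly one hook, whose arm length is the number of gaps between the two dominoes. An empty domino and a mixed domino of greater level also support exactly one hook, whose arm length is one more than the number of gaps between them. In both cases this holds whichever side the bead of the mixed domino occupies, and the hook length is $e$ times the difference of the levels. We let $\cH_0$ consist of the hooks considered so far.

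Finally, two mixed dominoes $r<s$ support one hook if their beads are on opposite sides, and none otherwise. There are $c_s-c_r-1$ gaps between the two dominoes. If $r\in I$ and $s\notin I$, the hook joins the left-hand positions and encloses no further gap. If $r\notin I$ and $s\in I$, it joins the right-hand positions and also encloses the gap of domino $s$.
\end{proof}

Let $s_i$ be the involution on partitions which exchanges the two positions of every domino. It sends $\lambda_I$ to $\lambda_{I^c}$, where $I^c$ is the complement of $I$.

\begin{corollary}\label{cor:layers}
Every block is a disjoint union of layers. The map $s_i$ sends $\cB(\gamma,w)$ onto $\cB(s_i\gamma,w)$, and sends the $k$th layer of a class with $m$ mixed dominoes onto its $(m-k)$th layer. Every $e$-core can be taken to the empty partition by a sequence of the maps $s_0,\dots,s_{e-1}$.
\end{corollary}

\begin{proof}
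The core of $\lambda_I$ depends only on $|I|$, and Lemma~\ref{lem:class} gives
\begin{equation}\label{eq:weight}
w(\lambda_I)=|\cH_0|+|I|\,(m-|I|).
\end{equation}
Since $s_i$ commutes with sliding beads along runners, the first two assertions follow. A nonempty core $\gamma$ has a bead immediately preceded by a gap, so for a suitable $i$ we have $\gamma=\lambda_I$ with $I\ne\emptyset$. Then \eqref{eq:weight} forces $|I|=m$, so $s_i\gamma$ is a core with $m$ fewer nodes. The last assertion follows by induction.
\end{proof}

\begin{example}\label{ex:class}
Let $e=3$ and $i=0$. The class of $(4,2,1)$ has $(k_1,k_2,k_3)=(-1,0,1)$, $(c_1,c_2,c_3)=(0,1,3)$ and $\cH_0=\emptyset$. Its two middle layers are as follows.
\begin{center}
\begin{tabular}{ccc@{\qquad\quad}ccc}
\toprule
$I$ & $\lambda_I$ & arm lengths & $I$ & $\lambda_I$ & arm lengths\\
\midrule
$\{1\}$ & $(3,1,1,1)$ & $0,2$ & $\{2,3\}$ & $(4,2,1)$ & $1,3$\\
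$\{2\}$ & $(3,2,1)$ & $1,1$ & $\{1,3\}$ & $(4,1,1,1)$ & $0,2$\\
$\{3\}$ & $(4,1,1)$ & $2,3$ & $\{1,2\}$ & $(3,2,1,1)$ & $1,2$\\
\bottomrule
\end{tabular}
\end{center}
In each layer the number of odd arm lengths takes the values $0$, $1$, $2$ once each. The map $s_0$ does not preserve this number. Neither does the crystal reflection $\sigma_0$ used in \cite{HT}, which sends $(4,2,1)$ to $(4,1,1)$.
\end{example}

\section{Independence of the core}\label{se:independence}

For a complex number $p$ with $|p|<1$, let
\[
\theta(z)=\prod_{k\ge0}(1-p^kz)(1-p^{k+1}/z).
\]
If $p=0$, then $\theta(z)=1-z$. If $p\neq0$, the zeros of $\theta$ are simple and form the set $p^{\Z}$, and $\theta(pz)=\theta(1/z)=-z^{-1}\theta(z)$. For an $e$-core $\gamma$, define
\begin{equation}\label{eq:E}
E_\gamma(q,t)=\sum_{\lambda\in\cP_\gamma}T^{w(\lambda)}\prod_{\substack{\square\in\lambda\\ e\mid a+l+1}}
\frac{\theta(uq^{a+1}t^{l})\,\theta(u^{-1}q^{a}t^{l+1})}{\theta(q^{a+1}t^{l})\,\theta(q^{a}t^{l+1})},
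\end{equation}
where $a$ and $l$ are the arm and leg lengths of the node $\square$. This is a formal power series in $T$ whose coefficients are meromorphic functions of $(u,q,t)\in(\C^*)^3$. We prove:

\begin{theorem}\label{thm:elliptic}
The series $E_\gamma(q,t)$ does not depend on the $e$-core $\gamma$.
\end{theorem}

We may assume $e>1$, and by continuity we may assume $p\ne0$. Put $\kappa=q/t$ and
\[
\Phi(z)=\frac{\theta(u\kappa z)\,\theta(z/u)}{\theta(\kappa z)\,\theta(z)}.
\]
The factor of \eqref{eq:E} belonging to $(a,n)\in\cH_e(\lambda)$ is then $\Phi(\kappa^at^{ne})$. The functional equations of $\theta$ give
\begin{equation}\label{eq:Phi}
\Phi(pz)=\Phi(z),\qquad \Phi(z/\kappa)=\Phi(1/z).
\end{equation}
The following identity is due to Ruijsenaars \cite{Ruijsenaars}, who used it to prove that his elliptic difference operators commute. We include the standard proof by residues.

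\begin{lemma}\label{lem:ruijsenaars}
Let
\[
R_k(z_1,\dots,z_m)=\sum_{\substack{I\subseteq\{1,\dots,m\}\\ |I|=k}}\ \prod_{s\in I,\ r\notin I}\Phi(z_s/z_r).
\]
Then $R_k=R_{m-k}$ for every integer $k$.
\end{lemma}

\begin{proof}
We use induction on $m$, the cases $m\le1$ being clear. We may take $\kappa$ generic. The difference $\Delta=R_k-R_{m-k}$ is symmetric in $z_1,\dots,z_m$. For generic $z_2,\dots,z_m$ it is a function of $z_1\in\C^*/p^{\Z}$ with at most simple poles, located at $z_r$ and $\kappa^{\pm1}z_r$ for $r\ge2$. We show that these poles cancel. By symmetry it is enough to take $r=2$.

There is no pole at $z_1=z_2$, since $(z_1-z_2)\Delta$ is antisymmetric in $z_1,z_2$. A pole at $z_1=z_2/\kappa$ can only come from the factor $\Phi(z_1/z_2)$, in the terms with $1\in I$ and $2\notin I$. In such a term, an index $j\ge3$ is paired with $1$ or $2$ through the factor $\Phi(z_j/z_2)$ if $j\in I$, and through $\Phi(z_1/z_j)$ if $j\notin I$. At $z_1=z_2/\kappa$ these two factors agree, by \eqref{eq:Phi}. So the residue of $\Delta$ is the residue of $\Phi(z_1/z_2)$ multiplied by
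\[
\prod_{j\ge3}\Phi(z_j/z_2)\cdot\bigl(R_{k-1}(z_3,\dots,z_m)-R_{m-k-1}(z_3,\dots,z_m)\bigr),
\]
which vanishes by induction. Exchanging $z_1$ and $z_2$ shows that there is no pole at $z_1=\kappa z_2$ either.

Thus $\Delta$ is independent of $z_1$, and by symmetry it is constant. Inverting all the variables exchanges $R_k$ and $R_{m-k}$. Hence $\Delta=-\Delta$, and $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Fix an $i$-class, with the notation of Definition~\ref{def:class}, and put $z_r=\kappa^{c_r}t^{k_re}$. Since the $k_r$ are distinct, all the values $\Phi(z_s/z_r)$ with $r\ne s$ are finite for generic $q,t$. Consider the pairs in Lemma~\ref{lem:class}. One with $r\notin I$ and $s\in I$ contributes $\Phi(z_s/z_r)$ to the summand of $\lambda_I$ in \eqref{eq:E}. One with $r\in I$ and $s\notin I$ contributes $\Phi(\kappa^{-1}z_s/z_r)=\Phi(z_r/z_s)$. In both cases the index in $I$ is in the numerator. The $k$th layer therefore contributes
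\[
T^{|\cH_0|+k(m-k)}\,R_k(z_1,\dots,z_m)\prod_{(a,n)\in\cH_0}\Phi(\kappa^at^{ne}).
\]
By Lemma~\ref{lem:ruijsenaars}, the $(m-k)$th layer contributes the same amount. Corollary~\ref{cor:layers} now gives $E_\gamma=E_{s_i\gamma}$ for all $i$, and then $E_\gamma=E_\emptyset$.
\end{proof}

The statistics of Definition~\ref{def:stat} appear when $p$ tends to zero with $q$ and $t$ powers of $p$.

\begin{corollary}\label{cor:independent}
For all real $x$ and $y$, the sum $\sum_{\lambda\in\cB(\gamma,w)}v^{\st_{x,y}(\lambda)}$ does not depend on $\gamma$.
\end{corollary}

\begin{proof}
Fix two blocks of weight $w$. Only finitely many pairs $(a,n)$ occur in them, all with $n\geq1$. After a small increase in $y$, which changes none of the floors involved, we may assume that none of the numbers $xa+yn$ and $x(a+1)+yn$ is an integer.

Let $0<p<1$. For real $\xi\notin\Z$ we have
\[
\lim_{p\to0}\frac{\theta(up^{\xi})}{\theta(p^{\xi})}=u^{-\fl{\xi}}.
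\]
Indeed, both theta functions tend to $1$ if $0<\xi<1$, and replacing $\xi$ by $\xi+1$ multiplies the quotient by $u^{-1}$. Now set $\kappa=p^x$, $t=p^{y/e}$ and $u=v^{-1}$. Then $\Phi(\kappa^at^{ne})$ is finite and tends to $v^{\fl{x(a+1)+yn}-\fl{xa+yn}}$. The result follows from the coefficient of $T^w$ in Theorem~\ref{thm:elliptic}.
\end{proof}

\begin{remark}
The coefficients of $E_\gamma$ are equivariant elliptic genera of cyclic quiver varieties. Theorem~\ref{thm:elliptic} is thus an elementary instance of the invariance of elliptic genera under changes of resolution or stability, for which see \cite{Waelder,Liu}. The limit of Lemma~\ref{lem:ruijsenaars} that occurs in Corollary~\ref{cor:independent} is closely related to the symmetry of the circular LLT polynomials of Alexandersson and Panova \cite{AP}.
\end{remark}

\section{RoCK blocks}\label{se:RoCK}

We are now free to choose the core. Let $\rho_w$ be the $e$-core with $L_i=w(2i-e+1)$, so that $L_{i+1}-L_i=2w$. The following is the description of arm lengths in RoCK blocks from \cite[Section~5]{HT}, expressed through the quotient.

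\begin{lemma}\label{lem:RoCK}
If $\lambda\in\cB(\rho_w,w)$, then
\[
\cH_e(\lambda)=\bigsqcup_{i=0}^{e-1}\bigl\{(a+ni,\,n):(a,n)\in\cH_1(\lambda^{(i)})\bigr\}.
\]
\end{lemma}

\begin{proof}
Since $|\lambda^{(j)}|\le w$, runner $j$ has only beads at levels less than $L_j-w$, and only gaps at levels at least $L_j+w$. A hook of $\lambda^{(i)}$ of length $n$ and arm length $a$ corresponds to a gap at some level $k$ and a bead at level $k+n$ of runner $i$, with $L_i-w\le k<k+n<L_i+w$. Between these two positions there are $a$ gaps on runner $i$, there are $n$ gaps on each of the $i$ runners $j<i$, and there are none on the runners $j>i$.
\end{proof}

By Theorem~\ref{thm:elliptic} and Corollary~\ref{cor:independent}, the series
\[
E^{(e)}(q,t)=E_\gamma(q,t)\qquad\text{and}\qquad G^{(e)}(x,y)=\sum_{\lambda\in\cP_\gamma}T^{w(\lambda)}v^{\st_{x,y}(\lambda)}
\]
are well defined without reference to $\gamma$.

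\begin{proposition}\label{pr:factor}
For every $e\ge1$,
\[
E^{(e)}(q,t)=\prod_{i=0}^{e-1}E^{(1)}(q^{i+1}t^{e-i-1},\,q^it^{e-i})
\qquad\text{and}\qquad
G^{(e)}(x,y)=\prod_{i=0}^{e-1}G^{(1)}(x,\,y+ix).
\]
\end{proposition}

\begin{proof}
Compute the coefficient of $T^w$ in the block $\cB(\rho_w,w)$, using Lemma~\ref{lem:RoCK}. For the first formula, note that $\kappa^{a+ni}t^{ne}=\kappa^a(q^it^{e-i})^n$, and that the two arguments of $E^{(1)}$ have ratio $\kappa$. For the second, note that $x(a+ni)+yn=xa+(y+ix)n$.
\end{proof}

Before turning to $G^{(1)}$, we record the case $p=0$ of the first formula. It is \cite[Conjecture~8.1]{WW}, proved for $e\ge3$ in \cite{AW} by a different method. It is not used later.

\begin{corollary}\label{cor:NO}
Let $p=0$. For every $e\ge1$ and every $e$-core $\gamma$,
\[
E_\gamma(q,t)=\prod_{k\ge1}\Biggl(\frac{1}{(1-T^k)^e}\prod_{\substack{a,l\ge0\\ e\mid a+l+1}}
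\frac{(1-uq^{a+1}t^lT^k)(1-u^{-1}q^at^{l+1}T^k)}{(1-q^{a+1}t^lT^k)(1-q^at^{l+1}T^k)}\Biggr).
\]
\end{corollary}

\begin{proof}
Let $\Exp$ send a series $\sum_\mu c_\mu\mu$ in monomials $\mu$ to $\prod_\mu(1-\mu)^{-c_\mu}$. The $(q,t)$-Nekrasov--Okounkov formula of \cite[Theorem~1.3]{RW} and \cite{CRV} states that, for $p=0$,
\[
E^{(1)}(q,t)=\Exp\Bigl(\frac{T\,W(q,t)}{1-T}\Bigr),\qquad W(q,t)=\frac{(1-uq)(1-u^{-1}t)}{(1-q)(1-t)}.
\]
Put $Q_i=q^it^{e-i}$ and $U=(1-u)q+(1-u^{-1})t$. Since $Q_{i+1}/Q_i=q/t$, we have
\[
W(Q_{i+1},Q_i)=1+\frac{(1-u)Q_{i+1}+(1-u^{-1})Q_i}{(1-Q_{i+1})(1-Q_i)}
=1+\frac{U}{q-t}\Bigl(\frac1{1-Q_{i+1}}-\frac1{1-Q_i}\Bigr).
\]
The sum over $0\le i<e$ telescopes to
\[
e+\frac{U}{q-t}\Bigl(\frac1{1-q^e}-\frac1{1-t^e}\Bigr)=e+U\sum_{\substack{a,l\ge0\\ e\mid a+l+1}}q^at^l.
\]
Multiply by $T/(1-T)$, apply $\Exp$, and use Proposition~\ref{pr:factor}.
\end{proof}

\section{The product formula}\label{se:product}

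In this section we find the distribution of $\st_{x,y}$ on every block.

\begin{theorem}\label{thm:master}
For every $e\ge1$, every $e$-core $\gamma$ and all real $x$ and $y$,
\[
\sum_{\lambda\in\cP_\gamma}T^{w(\lambda)}v^{\st_{x,y}(\lambda)}
=\prod_{n\ge1}\prod_{i=0}^{e-1}\frac{1}{1-v^{\fl{n((i+1)x+y)}-\fl{n(ix+y)}}\,T^n}.
\]
\end{theorem}

By Proposition~\ref{pr:factor} it suffices to treat $e=1$. We use the coordinates $\alpha=x+y$ and $\beta=y$. For a node $\square$ with arm length $a$ and leg length $l$, put
\[
\xi_\square=\alpha(a+1)+\beta l,\qquad \eta_\square=\alpha a+\beta(l+1).
\]
Then $\st_{x,y}(\lambda)$ is $\st(\lambda)=\sum_{\square\in\lambda}(\fl{\xi_\square}-\fl{\eta_\square})$. We must show that the series
\[
G(\alpha)=\sum_\lambda T^{|\lambda|}v^{\st(\lambda)}
\qquad\text{and}\qquad
\Pi(\alpha)=\prod_{n\ge1}\frac{1}{1-v^{\fl{n\alpha}-\fl{n\beta}}T^n}
\]
are equal. A sufficiently small increase in $\beta$ does not change the coefficient of a given power of $T$ in either series. So we fix an irrational $\beta$ and let $\alpha$ vary. The plan of following a statistic across critical values of a parameter is that of Loehr and Warrington \cite{LW}.

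Each coefficient of $G$ or $\Pi$ is a right-continuous step function of $\alpha$, with finitely many jumps in any bounded interval. We write $G^-$, $\Pi^-$ and $\st^-$ for the limits from the left, taken coefficientwise. Since $\beta$ is irrational, the group
\[
\Lambda=\{(j,k)\in\Z^2:\alpha j+\beta k\in\Z\}
\]
contains no nonzero vector with $j=0$, and so it is cyclic. Let $c^+(\lambda)$ be the number of nodes with $(a+1,l)\in\Lambda$, and $c^-(\lambda)$ the number with $(a,l+1)\in\Lambda$. The latter nodes have $a>0$. Hence
\begin{equation}\label{eq:jump}
\st^-(\lambda)=\st(\lambda)-c^+(\lambda)+c^-(\lambda).
\end{equation}

\begin{lemma}\label{lem:rational}
If $\alpha$ is rational, then $G(\alpha)/\Pi(\alpha)=G^-(\alpha)/\Pi^-(\alpha)$.
\end{lemma}

\begin{proof}
Write $\alpha=b/M$ in lowest terms, with $M\ge1$. Then $\Lambda=\Z\,(M,0)$. So $c^-=0$, and $c^+$ counts the nodes with $l=0$ and $M\mid a+1$. This condition and the difference $\fl{\xi_\square}-\fl{\eta_\square}$ both depend on $a$ only through its residue modulo $M$.

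Insert $M$ columns of length $k$ into a partition. By the conjugate of Lemma~\ref{lem:insert}, the old nodes contribute as before, and for each $0\le l<k$ the new nodes of leg length $l$ have arm lengths running through the residues modulo $M$. So $c^+$ increases by $1$. To find the change in $\st$, let $P(l)=\sum_{a=0}^{M-1}\fl{\alpha a+\beta l}$. The fractional parts of the numbers $\alpha a$ are $0,1/M,\dots,(M-1)/M$, so Hermite's identity gives $P(l)=P(0)+\fl{M\beta l}$. Also $\sum_{a=0}^{M-1}\fl{\alpha(a+1)+\beta l}=P(l)+b$. Therefore $\st$ increases by
\[
m_k=\sum_{l=0}^{k-1}\bigl(P(l)+b-P(l+1)\bigr)=kb-\fl{Mk\beta}=\fl{Mk\alpha}-\fl{Mk\beta}.
\]

Every partition arises in a unique way from an $M$-restricted one by such insertions, and $c^+$ vanishes on $M$-restricted partitions. Let $R$ be the part of the sum $G(\alpha)$ over $M$-restricted partitions. Using \eqref{eq:jump}, we obtain
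\[
G(\alpha)=R\prod_{k\ge1}\frac1{1-v^{m_k}T^{Mk}},\qquad
G^-(\alpha)=R\prod_{k\ge1}\frac1{1-v^{m_k-1}T^{Mk}}.
\]
The products $\Pi(\alpha)$ and $\Pi^-(\alpha)$ differ only in the factors with $n=Mk$, and these are the factors just displayed.
\end{proof}

For irrational $\alpha$ we use the Hilbert scheme $X$ of $N$ points in $\C^2$. This follows Haiman's geometric explanation of the results of \cite{LW}; see also \cite{BFN}. We need two standard facts.
\begin{enumerate}
\item The variety $X$ is smooth and quasi-projective, and the closed subset of ideals supported at the origin is projective. The fixed points of the torus $(\C^*)^2$ are the monomial ideals $I_\lambda$ with $|\lambda|=N$. With a suitable convention for the action, the tangent space at $I_\lambda$ has character
\[
\sum_{\square\in\lambda}\bigl(t_1^{a+1}t_2^{-l}+t_1^{-a}t_2^{l+1}\bigr).
\]
See \cite{ES} and \cite[Chapters~1 and~5]{Nakajima}.
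\item If $\C^*$ acts on a smooth projective variety $Z$ with finitely many fixed points, then the number of fixed points with exactly $k$ positive tangent weights is the Betti number $b_{2k}(Z)$. Inverting the action, the same holds for negative weights. This is a consequence of the Bia{\l}ynicki-Birula decomposition \cite{BB}.
\end{enumerate}

\begin{lemma}\label{lem:irrational}
If $\alpha$ is irrational, then $G(\alpha)=G^-(\alpha)$ and $\Pi(\alpha)=\Pi^-(\alpha)$.
\end{lemma}

\begin{proof}
The claim about $\Pi$ is clear. If $\Lambda$ contains no nonzero vector with non-negative coordinates, then $c^+=c^-=0$ and there is nothing to prove. As $\alpha$ and $\beta$ are irrational, we may therefore assume that $\Lambda=\Z\,(j,k)$ with $j,k>0$.

Fix $N$, and let $H=\{(t_1,t_2)\in(\C^*)^2:t_1^j=t_2^k\}$. Since $H$ is diagonalizable, the fixed locus $X^H$ is smooth, and its tangent spaces are the $H$-invariant parts of those of $X$. The group $H$ contains the elements $(\tau^k,\tau^j)$ for $\tau\in\C^*$, so every ideal in $X^H$ is supported at the origin. Hence $X^H$ is projective. Let $Z$ be one of its connected components.

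The subgroup $\C^*\times\{1\}$ acts on $Z$. Together with $H$ it generates the torus, so its fixed points on $Z$ are the ideals $I_\lambda\in Z$. The tangent space of $Z$ at $I_\lambda$ has a weight $a+1>0$ for each node with $(a+1,l)\in\Lambda$, a weight $-a<0$ for each node with $(a,l+1)\in\Lambda$, and no other weights. By (2), the statistics $c^+$ and $c^-$ are equidistributed on $\{\lambda:I_\lambda\in Z\}$.

Now consider the element $g=(\exp(2\pi\sqrt{-1}\,\alpha),\exp(-2\pi\sqrt{-1}\,\beta))$ of $H$. Its eigenvalues on the tangent space of $X$ at $I_\lambda$ are $\exp(2\pi\sqrt{-1}\,\xi_\square)$ and $\exp(-2\pi\sqrt{-1}\,\eta_\square)$ for $\square\in\lambda$. The tangent bundle of $X$ splits over $Z$ into eigenbundles for $H$, so this multiset is the same for all $I_\lambda\in Z$. Writing $\{\cdot\}$ for the fractional part and using $\xi_\square-\eta_\square=\alpha-\beta$, we see that
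\[
\st(\lambda)+c^-(\lambda)=\sum_{\square\in\lambda}\bigl(\fl{\xi_\square}+\fl{-\eta_\square}+1\bigr)
=N(\alpha-\beta+1)-\sum_{\square\in\lambda}\bigl(\{\xi_\square\}+\{-\eta_\square\}\bigr)
\]
takes a constant value $K$ on these partitions. Thus $\st=K-c^-$ and, by \eqref{eq:jump}, $\st^-=K-c^+$. So $\st$ and $\st^-$ are equidistributed on $\{\lambda:I_\lambda\in Z\}$. Summing over $Z$ and $N$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
By Lemmas~\ref{lem:rational} and~\ref{lem:irrational}, the coefficients of $G(\alpha)/\Pi(\alpha)$ are step functions without jumps, so they are constant. At $\alpha=\beta$ we have $\xi_\square=\eta_\square$ for every node, and both series equal $\prod_{n\ge1}(1-T^n)^{-1}$. Hence $G=\Pi$, which is the theorem for $e=1$. Proposition~\ref{pr:factor} gives the general case.
\end{proof}

As a first application we extend the count of $d$-balanced partitions, which is the case $r=0$ below, to all residues.

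\begin{corollary}\label{cor:twisted}
Let $d>1$ and $r$ be integers, and let $k$ be the number of $i\in\{0,\dots,e-1\}$ with $i\equiv r\pmod d$. Every block of weight $w\ge1$ contains exactly $\binom{w+k-1}{w}$ partitions in which, for all $n$, each hook of length $ne$ has arm length congruent to $rn$ modulo $d$.
\end{corollary}

\begin{proof}
Take $x=1-1/d$ and $y=r/d$. Then $\fl{x(a+1)+yn}-\fl{xa+yn}$ is $0$ if $a\equiv rn\pmod d$, and $1$ otherwise. By telescoping, the exponent of $v$ in the factor $(n,i)$ of Theorem~\ref{thm:master} is the number of integers $a\in[ni,ni+n)$ with $a\not\equiv rn\pmod d$. It vanishes exactly when $n=1$ and $i\equiv r\pmod d$. Setting $v=0$ leaves $(1-T)^{-k}$.
\end{proof}

\begin{remark}
Fix $\sigma>0$ and a block, put $y=-xe\sigma/(1+\sigma)$, and let $x>0$ be sufficiently small. Then $\st_{x,y}$ counts the $e$-divisible hooks with $a/(l+1)<\sigma\le(a+1)/l$. In Theorem~\ref{thm:master}, for each $n\le w$, one of the $e$ exponents is $1$ and the others are $0$. This is the distribution found in \cite{LW} for $e=1$ and in \cite{Vidalis} in general.
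\end{remark}

\section{Beatty sets of arm lengths}\label{se:beatty}

We return to conditions on arm lengths alone. From now on $e>1$.

\begin{definition}\label{def:beatty}
A set $S\subseteq\N$ with indicator function $f$ is a \emph{Beatty set} if there is $x\in[0,1]$ such that
\[
f(a)=\fl{x(a+1)}-\fl{xa}\ \text{ for all }a\ge1,
\qquad\text{or}\qquad
f(a)=\ce{x(a+1)}-\ce{xa}\ \text{ for all }a\ge1.
\]
No condition is placed on $f(0)$.
\end{definition}

For irrational $x$, the positive elements of $S$ form the Beatty sequence $\fl{1/x},\fl{2/x},\dots$. For $x=1/d$, the two formulas give the residue classes $-1$ and $0$ modulo $d$, respectively. Replacing $x$ by $1-x$ and exchanging the two formulas shows that the complement of a Beatty set is a Beatty set.

\begin{theorem}\label{thm:beatty}
Let $S$ be a Beatty set and put $s(n,i)=|S\cap[ni,ni+n)|$. For every $e>1$ and every $e$-core $\gamma$,
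\begin{align*}
\sum_{\lambda\in\cP_\gamma}T^{w(\lambda)}v^{\arm_S(\lambda)}&=\prod_{n\ge1}\prod_{i=0}^{e-1}\frac1{1-v^{s(n,i)}T^n},\\
\sum_{\lambda\in\cP^{\mathrm{reg}}_\gamma}T^{w(\lambda)}v^{\arm_S(\lambda)}&=\prod_{n\ge1}\prod_{i=1}^{e-1}\frac1{1-v^{s(n,i)}T^n}.
\end{align*}
\end{theorem}

\begin{proof}
Let $g$ be the floor or ceiling difference of Definition~\ref{def:beatty}, defined for all $a\ge0$. In the floor case $\arm_g=\st_{x,0}$, and in the ceiling case $\arm_g=-\st_{-x,0}$. In either case Theorem~\ref{thm:master} gives
\[
\sum_{\lambda\in\cP_\gamma}T^{w(\lambda)}v^{\arm_g(\lambda)}=\prod_{n\ge1}\prod_{i=0}^{e-1}\frac1{1-v^{g(ni)+\dots+g(ni+n-1)}T^n}.
\]
By Corollary~\ref{cor:regular}, restricting to $e$-regular partitions removes exactly the factors with $i=0$. Neither side then involves $g(0)$, so we may replace $g$ by the indicator function of $S$. This is the second formula. Applying Corollary~\ref{cor:regular} again gives the first.
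\end{proof}

Take $S=\N\setminus d\N$ with $d>1$. Then $\arm_S$ counts the hooks which violate the $d$-balanced condition, and Theorem~\ref{thm:beatty} gives the number of partitions in any block with any prescribed number of violations. We have $s(n,i)=0$ exactly when $n=1$ and $d\mid i$. At $v=0$ the two products therefore become $(1-T)^{-\fl{(e-1)/d}-1}$ and $(1-T)^{-\fl{(e-1)/d}}$, whose coefficients are the numbers \eqref{eq:HT}.

\begin{example}
Let $e$ be odd and let $S$ be the set of odd numbers, which is the setting of \cite{HTcolumns}. For every $e$-core $\gamma$,
\[
\sum_{\lambda\in\cP^{\mathrm{reg}}_\gamma}T^{w(\lambda)}v^{\arm_S(\lambda)}
=\prod_{k\ge1}\Bigl((1-v^{k-1}T^{2k-1})(1-v^kT^{2k-1})(1-v^kT^{2k})^2\Bigr)^{-(e-1)/2}.
\]
For $e=3$ the coefficient of $T^2$ is $1+3v+v^2$. The $3$-regular partitions of weight $2$ with empty core are $(5,1)$, $(6)$, $(4,1,1)$, $(3,3)$ and $(3,2,1)$. Their $3$-divisible hooks have arm lengths $\{2,4\}$, $\{2,5\}$, $\{2,3\}$, $\{1,2\}$ and $\{1,1\}$, in agreement with the formula.
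\end{example}

We now show that the hypothesis on $S$ cannot be weakened.

\begin{theorem}\label{thm:converse}
For a set $S\subseteq\N$, the following are equivalent.
\begin{enumerate}
\item $S$ is a Beatty set.
\item For all $e>1$ and $w\ge0$, the statistic $\arm_S$ has the same distribution on all blocks of $e$-weight $w$.
\item For all $e>1$, the number of partitions whose $e$-divisible hooks all have arm length in $S$ is the same in all blocks of $e$-weight $2$.
\end{enumerate}
\end{theorem}

We first turn (3) into a system of equations for the indicator function $f$ of $S$.

\begin{lemma}\label{lem:triple}
If $S$ satisfies \textup{(3)}, then for all positive integers $A$ and $B$, with $C=A+B$,
\begin{multline}\label{eq:triple}
f(A-1)f(C-1)+f(A)f(B-1)+f(B)f(C)\\
=f(A)f(C)+f(A-1)f(B)+f(B-1)f(C-1).
\end{multline}
\end{lemma}

\begin{proof}
Exchanging $A$ and $B$ exchanges the two sides, so we may assume $A\le B$. Choose $e>B$. Consider the abacus with beads exactly at the levels less than $L_j$ on runner $j$, where $L_0=0$ and $L_1=3$, and where $A-1$ of the other $L_j$ equal $0$, another $B-A$ equal $1$, and the remaining $e-1-B$ equal $2$. After translating all positions by a constant, this is the abacus of an $e$-core $\delta$. The original runners $0$ and $1$ then carry the dominoes for some residue $i$.

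The $i$-class of $\delta$ has $m=3$, $\cH_0=\emptyset$, $c_2-c_1=A$ and $c_3-c_2=B$. Let $\cB$ be the block containing its layer $|I|=2$. By \eqref{eq:weight} this block has weight $2$, and $s_i\cB$ contains the layer $|I|=1$.

The difference $|I|-(m-|I|)$ depends only on the core, so it equals $1$ for every partition in $\cB$. For such a partition, \eqref{eq:weight} reads $2=|\cH_0|+|I|(|I|-1)$. There are two possibilities. If $m=|I|=1$, then $s_i$ preserves $\cH_e$ by Lemma~\ref{lem:class}. Otherwise $m=3$, $|I|=2$ and $\cH_0=\emptyset$. In that case the member $\lambda_{\{1,2,3\}}$ of the class is a core, and its numbers $L_j$ are determined by the core of $\cB$, so it is $\delta$.

Condition (3) for $\cB$ and $s_i\cB$ therefore reduces to the two middle layers of the class of $\delta$. By Lemma~\ref{lem:class}, the arm lengths for $I=\{1\},\{2\},\{3\}$ are
\[
\{A-1,C-1\},\quad\{A,B-1\},\quad\{B,C\},
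\]
and those for $I=\{2,3\},\{1,3\},\{1,2\}$ are
\[
\{A,C\},\quad\{A-1,B\},\quad\{B-1,C-1\}.
\]
Counting the pairs contained in $S$ gives \eqref{eq:triple}.
\end{proof}

The proof below uses the special role of palindromic prefixes, which is familiar from the theory of Sturmian words \cite[Chapter~2]{Lothaire}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:beatty} shows that (1) implies (2), and (2) clearly implies (3). In particular, the indicator function of every Beatty set satisfies \eqref{eq:triple}.

Assume (3). Put $F(k)=f(1)+\dots+f(k-1)$ for $k\ge1$, and let
\[
J_C=\{x:\fl{kx}=F(k)\text{ for }1\le k\le C\}=\bigcap_{k=1}^{C}\Bigl[\frac{F(k)}k,\frac{F(k)+1}k\Bigr).
\]
We show by induction that every $J_C$ is nonempty. We have $J_1=[0,1)$. Suppose that $x\in J_C$.

\medskip\noindent\textit{Case 1: $f(A)\ne f(C-A)$ for some $1\le A<C$.}
Put $B=C-A$. The coefficient of $f(C)$ in \eqref{eq:triple} is $f(B)-f(A)\ne0$, so this equation determines $f(C)$ from $f(0),\dots,f(C-1)$. Define $g(0)=f(0)$ and $g(a)=\fl{x(a+1)}-\fl{xa}$ for $a\ge1$. Then $g$ is the indicator function of a Beatty set, so it also satisfies \eqref{eq:triple}. It agrees with $f$ on $0,\dots,C-1$. Hence $g(C)=f(C)$, and $x\in J_{C+1}$.

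\medskip\noindent\textit{Case 2: $f(A)=f(C-A)$ for all $1\le A<C$.}
Then $F(k)+F(k')=F(C)$ whenever $k,k'\ge1$ and $k+k'=C+1$. For such $k,k'$ we have $F(k)/k\le x<(F(k')+1)/k'$. The mediant of these two fractions is $x_0=(F(C)+1)/(C+1)$, and it lies strictly between them. As $k$ and $k'$ each run through $1,\dots,C$, it follows that $x_0$ is an interior point of $J_C$. Near $x_0$, the function $z\mapsto\fl{(C+1)z}$ takes both values $F(C)$ and $F(C)+1$. One of these is $F(C+1)$, so $J_{C+1}$ is nonempty.

\medskip
The closures of the nested intervals $J_C$ have a common point $x\in[0,1]$, and $F(k)\le kx\le F(k)+1$ for all $k$. If the second inequality is always strict, then $F(k)=\fl{kx}$ for all $k$. Otherwise $x=(F(k_0)+1)/k_0$ for some $k_0$. Since all $J_C$ are nonempty, we then have $F(k)/k<x$ for every $k$, and so $F(k)=\ce{kx}-1$. In both cases $f(a)=F(a+1)-F(a)$ has one of the forms in Definition~\ref{def:beatty}.
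\end{proof}

Theorem~\ref{thm:converse} concerns all $e$ simultaneously; we do not classify the sets which satisfy (2) for a single value of $e$. It does explain the two residues singled out in \cite{HT}.

\begin{corollary}
Let $d>1$ and $r$ be integers. The following property holds for all $e>1$ if and only if $r\equiv0$ or $r\equiv-1\pmod d$: the number of partitions in a block whose $e$-divisible hooks all have arm length congruent to $r$ modulo $d$ depends only on the weight of the block.
\end{corollary}

\begin{proof}
A Beatty set with parameter $x$ has density $x$. So a residue class modulo $d$ can be a Beatty set only with $x=1/d$, and this value gives exactly the classes $0$ and $-1$. Now apply Theorem~\ref{thm:converse}.
\end{proof}

\end{document}
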